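\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the estimates for the number of SQSs, latin hypercubes and MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Potapov's theorem that the logarithm of the number of Steiner quadruple systems of order $v$ is $\Theta(v^3\ln v)$ as $v\to\infty$ and $v\equiv2,4\pmod 6$. One product construction serves for all large orders, and the only fact about quadruple systems taken without proof is their existence for orders less than $78$. The accompanying estimates for MDS codes, latin hypercubes and orthogonal latin squares are also proved.
\end{abstract}

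MSC 51E10, 05B05, 05B15

\section{Introduction}

A {\it Steiner quadruple system} $SQS(v)$ is a family of $4$-subsets ({\it blocks}) of a $v$-set that covers every $3$-subset exactly once. A {\it subsystem} of order $s$ is a subfamily that forms an $SQS(s)$ on some $s$ of the points. In particular, any two points carry a subsystem of order $2$, and any block is a subsystem of order $4$. A positive integer is {\it admissible} if it is congruent to $2$ or $4$ modulo $6$.

Hanani \cite{Hanani} constructed an $SQS(v)$ for every admissible $v$. Lenz \cite{Lenz} showed that there are at least $e^{cv^3}$ such systems, for some $c>0$ and all large admissible $v$. Potapov \cite{Potapov} proved constructively that the logarithm of their number is $\Theta(v^3\ln v)$. Keevash \cite{Keevash} found the asymptotics $\frac1{24}v^3\ln v$ of this logarithm by probabilistic methods. That argument rests on the general existence theory for designs, which is far from elementary even in its shortened form \cite{KeevashShort}.

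The purpose of this paper is a simpler proof of Potapov's theorem (Theorem~\ref{thSQS} below). As in \cite{Potapov}, we count latin cubes and then insert an arbitrary latin cube of order proportional to $v$ into an $SQS(v)$. The difficulty is to do this for {\it every} large admissible $v$. In \cite{Potapov} it is done by means of doubling, four further recursions quoted from Hanani and Hartman, and a new construction of order $8n+2$ based on six orthogonal latin squares. That proof also passes through designs with blocks of sizes $4$ and $6$, and it distinguishes cases modulo $16$, $36$ and $6^4$.

Our main idea is to use a single construction and to iterate it. From an $SQS(w)$ with a subsystem of order $s$ it produces a system of order $v=kw-(k-1)s$ and keeps all subsystems. If enough small subsystems are available, then for any $v$ we can choose a bounded $s$ and run this step backwards, from $v$ to $w=v/k+O(1)$. We take $k=7$ and $k=13$. Since $\log_7 13$ is irrational, a suitable sequence of backward steps brings any large $v$ into a fixed short interval in which the required systems have been prepared in advance.

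The ingredients are classical, and we include their proofs. Proposition~\ref{prTriple} is the easy case of the tripling construction of Hanani, Hartman and Lenz \cite{Hanani,Hartman82,LenzTripling}. Proposition~\ref{prProduct} is a singular direct product in the sense of Hartman \cite{Hartman81,Hartman94}. The closest earlier work on subsystems is by Granville and Hartman \cite{GH}. They proved, with several further constructions, that an $SQS(v)$ with a subsystem of order $s$ exists whenever $v$ and $s$ are admissible and $v/s$ exceeds an absolute constant. Their theorem could replace Sections 4 and 5 by a reduction to a subsequence of orders, but we do not use it. The point of the present paper is that the bounded subsystems of Theorem~\ref{thRich} are sufficient and can be obtained in a page.

It is also shown in \cite{Potapov} that the logarithm of the number of latin $m$-cubes of order $q$ is $\Theta(q^m\ln q)$, and that of the number of sets of $t$ mutually orthogonal latin squares (MOLS) is $\Theta(q^2\ln q)$. Both estimates come from a bound for MDS codes, and we prove all three in Section 3. The switchings used there are those of \cite{Potapov} (see also Donovan and Grannell \cite{DG}); we only shorten the count. Corollary~\ref{corMOLS} on MOLS is not needed for quadruple systems.

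\section{MDS codes}

Let $A_1,\dots,A_d$ be sets of size $q$ and let $1\le m<d$. A subset $C$ of the box $A_1\times\dots\times A_d$ is an {\it MDS code} of order $q$, length $d$ and dimension $m$ if its projection to any $m$ coordinates is a bijection onto the product of the corresponding sets $A_i$. For $q\ge2$ its code distance is $d-m+1$. Let $M(q,d,m)$ be the number of such codes in a given box. The last $d-m$ coordinates of a codeword are functions of the first $m$, so
\begin{equation}\label{eqUpper}
\ln M(q,d,m)\le (d-m)q^m\ln q.
\end{equation}
A {\it latin $m$-cube} is an MDS code with $d=m+1$. An ordered set of $t$ MOLS is an MDS code with $m=2$ and $d=t+2$.

A {\it subcode} of $C$ is a subset $T\subset C$ that is an MDS code of dimension $m$ in some sub-box. No other word of $C$ lies in this sub-box, because a word of $C$ is determined by $m$ coordinates.

\begin{proposition}\label{prSwitch}
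If pairwise disjoint subcodes of an MDS code are replaced by arbitrary MDS codes of the same dimension in the same sub-boxes, then the result is an MDS code.
\end{proposition}

\begin{proof}
Such a replacement (a {\it switching}) does not change the projection to any $m$ coordinates, counted with multiplicities.
\end{proof}

\section{Lower bound for the number of MDS codes}

\begin{theorem}\label{thMDS}
Let $p$ be a prime, $q=p^k$, $k\ge2$ and $1\le m<d$. If $m=d-1$ or $d\le p+1$, then
$$\ln M(q,d,m)\ge p^{-2m}q^m\ln q.$$
\end{theorem}

\begin{proof}
Take a linear MDS code $C_0\subset GF(p)^d$ of dimension $m$: the zero-sum code if $m=d-1$, and an (extended) Reed--Solomon code otherwise. Its generator matrix has nonzero $m\times m$ minors, so it also generates an MDS code $C$ over $GF(q)$.

Fix one nonzero element $\alpha$ in each of the $D=(q-1)/(p-1)$ one-dimensional $GF(p)$-subspaces of $GF(q)$. For $c\in C$, the coset $T=c+\alpha C_0$ is a subcode in the box $\prod_i(c_i+\alpha\,GF(p))$. There are $Dq^m/p^m$ such subcodes. Each word lies in $D$ of them, so each of them meets at most $\Delta=p^mD$ of them, itself included. Their total number equals $\Delta t$, where $t=(q/p^2)^m$. Choosing them one after another, we get at least
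$$\frac1{t!}\prod_{i=0}^{t-1}(\Delta t-\Delta i)=\Delta^t\ge q^t$$
families of $t$ pairwise disjoint subcodes.

Given a family, switch each of its members $T=c+\alpha C_0$ to $T+(\alpha,0,\dots,0)$. The words of the new code that are not in $C$ are exactly the translated words. From a translated word $c+(\alpha,0,\dots,0)$ we recover $c$ by its last $m$ coordinates, then $\alpha$, and then $T$. Hence different families give different codes.
\end{proof}

This implies the bound $(1+o(1))(k+m)p^{(k-2)m-1}\ln p$ of \cite[Theorem~1]{Potapov}. Together with (\ref{eqUpper}) it gives $\ln M(q,d,m)=\Theta(q^m\ln q)$ as $k\to\infty$.

\begin{corol}\label{corCubes}
For fixed $m\ge2$, the logarithm of the number of latin $m$-cubes of order $q$ is $\Theta(q^m\ln q)$ as $q\to\infty$.
\end{corol}

\begin{proof}
We embed a large subcube, as in \cite{KPS}, using the classical prolongation of a latin square. Let $p\in\{2,3\}$ have parity opposite to that of $q$, and let $\ell$ be the largest power of $p$ not exceeding $q/2$. Then $\ell>q/6$, and $n=q-\ell$ is odd and at least $\ell$.

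Start with the latin square $\{(x,y,x+y)\}$ on $\Z_n$. For each $j$ with $0\le j<\ell$, every coordinate of the triples $(x,x+j,2x+j)$ runs once through $\Z_n$. Replace each of these triples by the three triples obtained by changing one coordinate to a new symbol $\infty_j$, and add any latin square on the $\ell$ new symbols. The result is the table of a quasigroup $*$ of order $q$ with a subquasigroup of order $\ell$.

The graph of $x_1*(x_2*(\cdots*x_m))$ is therefore a latin $m$-cube with a subcode of order $\ell$. By Proposition~\ref{prSwitch}, $M(q,m+1,m)\ge M(\ell,m+1,m)$. Now apply Theorem~\ref{thMDS} and (\ref{eqUpper}).
\end{proof}

\begin{corol}\label{corMOLS}
For fixed $t\ge2$, the logarithm of the number of sets of $t$ MOLS of order $q$ is $\Theta(q^2\ln q)$ as $q\to\infty$.
\end{corol}

\begin{proof}
All codes in this proof have dimension $2$. For any fixed length, such MDS codes exist for all sufficiently large orders \cite{CES}. Put $d=t+2$ and fix a prime $p\ge d$. Let $\ell$ be the largest power of $p$ not exceeding $q^{1/3}$, and write $q=\ell n+u$ with $\ell\le u<2\ell$. Then $\ell,u,n\to\infty$ and $u=o(n)$.

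We apply Wilson's construction \cite{Wilson} on the alphabet $([n]\times[\ell])\cup[u]$, where $[n]=\{1,\dots,n\}$. Take an MDS code $B\subset[n]^{d+1}$. For each $b\in B$ put $A_i=\{b_i\}\times[\ell]$, $i\le d$. If $b_{d+1}>u$, take any MDS code in $\prod_i A_i$. If $b_{d+1}=j\le u$, take an MDS code in $\prod_i(A_i\cup\{j\})$ containing $(j,\dots,j)$ and delete this word. Finally, take an MDS code in $[u]^d$.

The union is an MDS code. Indeed, two symbols from $[u]$ in given positions occur together only in the last code, and any other two symbols in given positions determine $b$. The $n(n-u)$ codes with $b_{d+1}>u$ are arbitrary and lie in disjoint boxes. By Theorem~\ref{thMDS},
$$\ln M(q,d,2)\ge n(n-u)\,p^{-4}\ell^2\ln\ell=\left(\tfrac13+o(1)\right)p^{-4}q^2\ln q.$$
The upper bound is (\ref{eqUpper}).
\end{proof}

\section{Designs}

We begin with a special case of a lemma of Stern and Lenz \cite{SL}.

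\begin{proposition}\label{prFactor}
Let $0\le2t<n$. Let $\Gamma$ be the complete graph on $\Z_{2n}$ with the edges of differences $\pm1,\pm3,\dots,\pm(2t-1)$ removed. Then $\Gamma$ is a disjoint union of perfect matchings.
\end{proposition}

\begin{proof}
The edges of odd difference split into the perfect matchings $\{\{x,x+e\}: x\text{ even}\}$, one for each of the $n-2t>0$ remaining odd residues $e$. Fix one such $e$. It suffices to split the union of its matching and the edges of even difference. For $i\in\Z_n$ put $a_i=2i$ and $b_i=2i+e$. Give the edges $a_ia_j$ and $b_ib_j$ the colour $i+j\in\Z_n$, and give the edge $a_ib_i$ the colour $i+i$. Every colour occurs exactly once at every vertex.
\end{proof}

\begin{proposition}\label{prTriple}
Let $g\ge s\ge2$ be even and $g\equiv s\pmod6$. Consider three groups of points $G_i=\{x_i: x\in\Z_g\}$, $i\in\Z_3$, and $s$ further points $\infty_0,\dots,\infty_{s-1}$. There is a family of quadruples that covers exactly once each triple meeting at least two groups, covers no other triple, and includes $\{0_0,0_1,0_2,\infty_0\}$.
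\end{proposition}

\begin{proof}
The {\it sum} of a triple $\{x_0,y_1,z_2\}$ is $x+y+z\in\Z_g$. Write $g-s=6t$. We use quadruples of three types.

(a) For $0\le c<s$, take all $\{x_0,y_1,z_2,\infty_c\}$ with $x+y+z=c$. They cover once each triple consisting of a point $\infty_c$ and points of two different groups, and once each triple with sum $0,\dots,s-1$.

(b) Split the remaining sums $s,\dots,g-1$ into three runs $I_0,I_1,I_2$ of $2t$ consecutive numbers. In each run, pair the first number with the last, the second with the last but one, and so on. The differences of the pairs in a run are $1,3,\dots,2t-1$, all less than $g/2$. For each pair $c,c+d$ in $I_i$, take all
$$\{x_i,\ (x+d)_i,\ y_{i+1},\ z_{i+2}\}\qquad\text{with }x+y+z=c.$$
They cover once each triple with sum $c$ or $c+d$, and once each triple consisting of a pair $\{x_i,(x+d)_i\}$ and a point of another group.

(c) It remains to cover the triples consisting of an edge of $\Gamma$ in one group and a point of another group, where $\Gamma$ is the graph of Proposition~\ref{prFactor} with $n=g/2$. Since $2t<g/3$, this graph splits into perfect matchings. For each of these matchings $F$ and each $i\in\Z_3$, take all $\{x_i,x'_i,y_{i+1},y'_{i+1}\}$ with $\{x,x'\},\{y,y'\}\in F$. An edge of $\Gamma$ determines $F$, and a point of another group lies on one edge of $F$. So each remaining triple is covered once.
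\end{proof}

The next proposition is the only recursive construction that we need.

\begin{proposition}\label{prProduct}
Let $D$ be an $SQS(w)$ with a subsystem of admissible order $s$, where $2s\le w$ and $6\mid w+s$. Suppose that $k\ge3$ and an $SQS(k+1)$ exists. Put
$$v=kw-(k-1)s.$$

\noindent 1. There is an $SQS(v)$ that contains a copy of $D$ and a subsystem of order $k+1$.

\noindent 2. If $k=7$, then the number of $SQS(v)$ is at least the number of latin $3$-cubes of order $w-s$.
\end{proposition}

\begin{proof}
Put $g=w-s$. Then $g\ge s$ and $g\equiv-2s\equiv s\pmod6$, since $s$ is even. Let $E$ be an $SQS(k+1)$ on $X\cup\{*\}$, where $|X|=k$. The $kg+s=v$ points of the new system are those of the groups $G_x=\{x\}\times\Z_g$, $x\in X$, and of the set $S=\{\infty_0,\dots,\infty_{s-1}\}$. Its blocks are as follows.

(a) On each $G_x\cup S$ place a copy of $D$, so that all the copies share the same subsystem on $S$.

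(b) For each block $\{x,y,z,*\}$ of $E$, place the family of Proposition~\ref{prTriple} on $G_x\cup G_y\cup G_z\cup S$.

(c) For each block $\{x,y,z,u\}\subset X$ of $E$, take the words of an arbitrary latin $3$-cube in $G_x\times G_y\times G_z\times G_u$, regarded as quadruples.

A triple meeting at most one group is covered only in (a), and exactly once. A triple meeting just two groups $G_x,G_y$ is covered only in (b), by the family of the unique block of $E$ through $x,y,*$. A triple meeting three groups $G_x,G_y,G_z$ is covered only in (b) or (c), by the family of the unique block of $E$ through $x,y,z$. Thus we have an $SQS(v)$, and it contains a copy of $D$.

If all the cubes in (c) are given by the zero-sum equation over $\Z_g$, then the points $(x,0)$, $x\in X$, together with $\infty_0$ carry a copy of $E$. This proves item 1. An $SQS(8)$ has blocks avoiding $*$, and different choices of the cube for such a block give different systems. This proves item 2.
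\end{proof}

We record how the construction acts on residues. If $w$ is even, $6\mid w+s$ and $k$ is odd, then $v=(2k-1)w-(k-1)(w+s)\equiv(2k-1)w\pmod{12}$. Hence
\begin{equation}\label{eqMod}
v\equiv w\pmod{12}\ \text{ if }k\equiv1\!\!\pmod6,\qquad
v\equiv-w\pmod{12}\ \text{ if }k\equiv3\!\!\pmod6 .
\end{equation}

\section{Lower bound for the number of SQSs}

We use the existence of an $SQS(u)$ for the admissible $u<78$ \cite{Hanani}. Call an integer $w\ge156$ {\it rich} if some $SQS(w)$ has subsystems of all these orders. By Proposition~\ref{prProduct}(1), for $k\in\{3,7,13\}$ and admissible $s<78$,
\begin{equation}\label{eqRich}
\text{if $w$ is rich and $6\mid w+s$, then $kw-(k-1)s$ is rich.}
\end{equation}

Now we reverse this step. Let $v$ be admissible and $k\in\{7,13\}$. By the Chinese remainder theorem there is an $s$ with $0<s<6k\le78$, $s\equiv v\pmod k$ and $s\equiv-v\pmod 6$. This $s$ is admissible. Define the positive integer
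\begin{equation}\label{eqDown}
\varphi_k(v)=s+\frac{v-s}{k}=\frac1k\,v+\Bigl(1-\frac1k\Bigr)s .
\end{equation}
For $w=\varphi_k(v)$ we have $v=kw-(k-1)s$. Since $k\equiv1\pmod 6$, this gives $w\equiv v\pmod6$, and so $6\mid w+s$. By (\ref{eqMod}) and (\ref{eqRich}), $\varphi_k(v)\equiv v\pmod{12}$, and $v$ is rich whenever $\varphi_k(v)$ is rich.

\begin{theorem}\label{thRich}
Every sufficiently large admissible integer is rich.
\end{theorem}

\begin{proof}
(a) {\it Each admissible class modulo $12$ contains a rich integer.} Start from a system of order $4$, $8$, $10$ or $14$. Apply Proposition~\ref{prProduct}(1) successively with $k+1=4,8,10,\dots,76$, running through the $25$ admissible values. At each step take $s=2$ if the current order $w$ is $4$ modulo $6$, and $s=4$ otherwise; then $2s\le w$ and $6\mid w+s$. Each step keeps the old subsystems, adds one of order $k+1$, and at least doubles the order. So the final order is rich. By (\ref{eqMod}), the whole process multiplies the residue modulo $12$ by a fixed sign. Therefore the four starting orders give all four classes $\pm2,\pm4$.

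(b) {\it A short interval of rich integers.} Fix an admissible class $r$ modulo $12$ and a rich $w\equiv-r\pmod{12}$. There are thirteen admissible $s<78$ with $6\mid w+s$, and they form a progression with difference $6$. By (\ref{eqMod}) and (\ref{eqRich}), the numbers $3w-2s$ are thirteen consecutive members of the class $r$, all rich. Let $a$ be the least of them. Then every member of the class $r$ in $[a,a+144]$ is rich.

(c) {\it Descent to this interval.} Since $\log_7 13$ is irrational, the multiples $j\log_7 13$, $j\ge0$, are dense modulo $1$. So for a suitable $J$, the multiples with $j\le J$ meet every arc of length $\log_7(1+66/a)$. Consequently, for every $v\ge13^Ja$ there are integers $i,j\ge0$ such that $K=7^i13^j$ satisfies
$$a\le v/K\le a+66 .$$
Let $v$ belong to the class $r$. Apply $\varphi_7$ to it $i$ times and then $\varphi_{13}$ $j$ times. By (\ref{eqDown}), if an admissible $y$ lies in $[x,x+78]$, then $\varphi_k(y)$ lies in $[x/k,\,x/k+78]$. Hence we arrive at a member of the class $r$ in $[v/K,\,v/K+78]\subset[a,a+144]$. It is rich by (b). Going back along the chain, we see that $v$ is rich.
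\end{proof}

\begin{theorem}\label{thSQS}
The logarithm of the number of Steiner quadruple systems of order $v$ is $\Theta(v^3\ln v)$ as $v\to\infty$ and $v\equiv2$ or $4\pmod6$.
\end{theorem}

\begin{proof}
A system is determined by assigning a fourth point to each triple, so there are at most $v^{v^3}$ systems.

For the lower bound write $v=7w-6s$ as in (\ref{eqDown}), where $w=\varphi_7(v)$, $s<42$ is admissible and $6\mid w+s$. If $v$ is large, then $w$ is rich by Theorem~\ref{thRich}. By Proposition~\ref{prProduct}(2), there are at least as many $SQS(v)$ as latin $3$-cubes of order $w-s=(v-s)/7>v/7-6$. Corollary~\ref{corCubes} completes the proof.
\end{proof}

An isomorphism class contains at most $v!=e^{o(v^3)}$ systems on a given point set. So Theorem~\ref{thSQS} also holds for the number of nonisomorphic systems.

\end{document}
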